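\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\oo}{\mathfrak o}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\ab}{|\cdot|}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}
\def\Irr{{\rm Irr}}
\def\Ind{{\rm Ind}}
\def\ind{{\rm ind}}
\def\SL{{\rm SL}}
\def\GL{{\rm GL}}
\def\PGL{{\rm PGL}}
\def\Sp{{\rm Sp}}
\def\GSp{{\rm GSp}}
\def\PGSp{{\rm PGSp}}
\def\st{{\rm st}}

\title[Howe duality and dichotomy by doubling]{Howe duality and dichotomy for $G_2$ \\ by doubling}
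\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a shorter proof of the theorems of Gan and Savin on Howe duality and dichotomy for three $p$-adic dual pairs containing $G_2$. Finite length of theta lifts is deduced from the wave front set of the minimal representation. Howe duality is deduced from a doubling argument with its matrix coefficients, which treats generic and non-generic representations together.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$ and let $D$ be a cubic division algebra over $F$. The split group $G=G_2(F)$ belongs to three dual pairs in adjoint exceptional groups:
\[
\begin{cases}
G\times PD^\times\subset E_6^D,\\
G\times(\PGL_3\rtimes\Z/2\Z)\subset E_6\rtimes\Z/2\Z,\\
G\times\PGSp_6\subset E_7.
\end{cases}
\]
Write $H$ for the second member of the pair and $\Pi$ for the minimal representation of the ambient group. The big theta lifts of $\pi\in\Irr(G)$ and $\tau\in\Irr(H)$ are
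\[ \Theta(\pi)=(\Pi\otimes\pi^\vee)_G \quad\text{and}\quad \Theta(\tau)=(\Pi\otimes\tau^\vee)_H, \]
and their cosocles are $\theta(\pi)$ and $\theta(\tau)$. A representation \emph{lifts} if its big theta lift is nonzero. We give a new proof of the following two theorems of Gan and Savin \cite{GS23}.

\begin{thm}\label{T:dich}
Each $\pi\in\Irr(G)$ lifts to one of $PD^\times$ and $\PGSp_6$, and not to both.
\end{thm}

\begin{thm}\label{T:howe}
For each of the three pairs, all $\Theta(\pi)$ and $\Theta(\tau)$ have finite length, and
\begin{equation}\label{E:howe}
\dim\Hom_H(\theta(\pi_1),\theta(\pi_2))\le\dim\Hom_G(\pi_1,\pi_2)\qquad(\pi_1,\pi_2\in\Irr(G)).
\end{equation}
Thus $\theta(\pi)$ and $\theta(\tau)$ are irreducible or zero. More precisely:

\noindent (i) The representations of $PD^\times$ that lift are mapped injectively to $\Irr(G)$, by a map $\theta_D$. If $p\ne3$, they are all of $\Irr(PD^\times)$.

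\noindent (ii) The representations of $\PGL_3\rtimes\Z/2\Z$ that lift are mapped injectively to $\Irr(G)\smallsetminus{\rm Im}(\theta_D)$. Every irreducible representation lifts, with one exception: if $\tau\in\Irr(\PGL_3)$ is self-dual and its L-parameter has a trivial summand, then exactly one of the two extensions of $\tau$ lifts.

\noindent (iii) The map $\theta$ injects $\Irr(G)\smallsetminus{\rm Im}(\theta_D)$ into $\Irr(\PGSp_6)$.
\end{thm}

The proof in \cite{GS23} has two parts. For tempered representations, periods are transferred back and forth between $G$ and $H$ until a cycle of inclusions closes up. This ``period ping-pong'' needs a finite-dimensional period. It is therefore done twice: with Fourier coefficients along the Heisenberg parabolic for non-generic representations, and with Whittaker, Shalika and Fourier--Jacobi periods for generic ones. Finite length and the non-tempered case are obtained, for $E_7$, from the Jacquet modules of $\Pi$ along all five maximal parabolic subgroups of $G$ and $H$, and from several theta correspondences of lower rank. The same method is used for other pairs in \cite{BS, BGS}.

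\vskip 5pt

Our proof rests on two observations. The first is that finite length needs no Jacquet modules. A point of the minimal nilpotent orbit that is orthogonal to one member of the dual pair can be contracted to $0$ by the other. This lets us lower the level of a vector of $\Pi$ step by step (\S\ref{S:finite}).

The second is that there is a substitute for the doubling see-saw of the classical theory \cite{Ku, GT}. Howe duality follows from a bound on the irreducible quotients of the $G\times G$-module
\[ X=(\Pi\otimes\Pi)_H, \]
and matrix coefficients map $X$ to $C^\infty(G)$. We show that the kernel of this map is negligible and that, for $E_7$, the image contains a large ideal of the Hecke algebra (\S\ref{S:doubling}). An identity between convolutions then replaces both dimension counts. For $E_7$ only a thin family of non-tempered representations remains, and one Jacquet module, computed by Magaard and Savin \cite{MS}, settles it.

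\vskip 5pt

Several ideas are borrowed. The see-saw with ${\rm Spin}_8$, the filtration in Proposition \ref{P:mackey}, the dimension count in \S\ref{SS:excl} and the use of Langlands data in \S\ref{S:sp6} come from \cite{GS23}. The map $f\mapsto W_f$ of \S\ref{S:seesaw} is the local form of the unfolding in \cite{GuS, Se}. The stable integrals of \S\ref{S:G2} imitate those for Whittaker functionals \cite{CS, LM}, combined with a root exchange. Lowering the level is in the spirit of the lattice model arguments of Howe and Waldspurger \cite{Wa}. A finiteness theorem for real exceptional pairs was recently proved by Loke and Savin \cite{LS26}.

No result proved in \cite{GS23} is used. We do quote earlier work on which that paper also relies, and we state it where it is needed. The main items are the basic structure of $\Pi$, the theta lift of the trivial representation to ${\rm Spin}_8$ \cite{GS22}, the results of \cite{Sa} and \cite{LT} on $PD^\times$, and the lifts from the connected group $\PGL_3$ \cite{GS04}. We do not rederive the further results of \cite{GS23} that describe individual lifts.

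\section{\bf The Group $G_2$}\label{S:G2}

\subsection{\bf Notation.}
Let $\oo$ be the ring of integers of $F$, $\varpi$ a uniformizer and $\psi_0$ a nontrivial additive character. Let $\alpha$ (short) and $\beta$ (long) be the simple roots of $G$, and put $\beta'=3\alpha+\beta$ and $\gamma=3\alpha+2\beta$. Root subgroups are written $U_\beta=x_\beta(F)$, and so on.

The Heisenberg parabolic is $P=MN$, and the center of $N$ is $Z=U_\gamma$. We identify $M$ with $\GL_2$ so that the diagonal entries are $2\alpha+\beta$ and $\alpha+\beta$. Its center $A$ consists of the scalar matrices $a(z)=\gamma^\vee(z)$, and $\delta_P=|\det|^3$. The other maximal parabolic is $Q=LU$, with $L\cong\GL_2$, $\det=2\alpha+\beta$ and $\delta_Q=|\det|^5$. Put $U_1=[U,U]$.

The functors $\Ind$ and $\ind$ (compact induction) are unnormalized, whereas $I_P$, $I_Q$, $I_B$ and the Jacquet functor $r_P$ are normalized. Thus $I_B(\chi_1,\chi_2)=I_P(\chi_1\times\chi_2)$. The reflection in $\beta$ sends $(\chi_1,\chi_2)$ to $(\chi_1\chi_2,\chi_2^{-1})$, and the associated principal series of $L$ is reducible exactly when $\chi_2=\ab^{\pm1}$. We write $\cH=C_c^\infty(G)$, and $e_C$ for the Haar probability measure of a compact group $C$.

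\subsection{\bf Local Fourier coefficients.}
Characters of $N$ correspond to binary cubic forms. A character $\psi$ is \emph{nondegenerate} if its form defines an \'etale cubic algebra. The $M$-orbit of such a $\psi$ is open and contains $\psi^{-1}$. Conjugating by $M$, we always assume that $\psi$ is nontrivial on $U_\beta$.

\begin{lemma}\label{L:coeff}
If $\pi\in\Irr(G)$ is nontrivial, then $\pi_{N,\psi}\ne0$ for some nondegenerate $\psi$.
\end{lemma}

\begin{proof}
The maximal orbits in the character expansion of $\pi$ are the maximal orbits for which $\pi$ has a generalized Whittaker model \cite{MW, Va}. The group $G$ has no minimal representation \cite{LS08}. So $\pi$ has a model for the short root orbit, a subregular orbit or the regular orbit. Subregular models are the desired coefficients. In the regular case, $\pi$ has a nonzero coefficient along $U$ for a character supported on $U_\alpha$. This is a degenerate model for the short root orbit, so $\pi$ also has the generalized model for that orbit \cite[Thm.~A]{GGS}.

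We may thus assume that $\pi_{U_1,\chi}\ne0$, with $\chi$ nontrivial and supported on $U_{2\alpha+\beta}$, and argue as in \cite{JLS}. This space is $\rho\otimes\sigma$, where $\rho$ is the Heisenberg--Weil representation and $\sigma$ is a genuine representation of the double cover of $[L,L]$. Being genuine, $\sigma$ has a nonzero coefficient for a nontrivial character of $U_\beta$. Tensoring with the line $\rho_{U_{\alpha+\beta}}$, on which $U_\beta$ acts trivially, gives a nonzero coefficient of $\pi$ along $N$. Its cubic form is $cX^3+c'XY^2$ with $cc'\ne0$.
\end{proof}

\subsection{\bf Stable integrals.}
Fix a nondegenerate $\psi$. Let $N_k=a(\varpi)^{-k}N(\oo)a(\varpi)^k$, and let $\epsilon_k$ be the measure $\psi(n)\,dn$ on $N_k$.

\begin{lemma}\label{L:stable}
Let $v$ be a vector in a smooth $G$-module $V$.

\noindent (i) For every compact open subgroup $K$, the sequence $e_K\epsilon_kv$ is eventually constant. Its limit $p_K(v)$ depends only on the image of $v$ in $V_{N,\psi^{-1}}$.

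\noindent (ii) If this image is nonzero, then $p_K(v)\ne0$ for all small $K$.
\end{lemma}

\begin{proof}
The orbit map of $M$ at $\psi$ is a local isomorphism. So for large $j$ there is a compact open subgroup $M_j\subset M(\oo)$ whose orbit through $\psi$ is the set of characters agreeing with $\psi$ on $N_j$, and the $M_j$ shrink to $1$. Take $j$ so large that $M_j$ fixes $v$ and $\psi$ is nontrivial on $U_\beta\cap N_j$. Put $u=\epsilon_jv$. The average of $\psi$ over $M_j$ is $\psi$ on $N_jZ$ and $0$ elsewhere. Hence, for $k\ge j$,
\[ e_{M_j}\epsilon_kv=c\int_{Z\cap N_k}zu\,dz,\qquad c={\rm vol}(Z\cap N_j)^{-1}. \]
Choose $b$ so that $Y=x_{-\beta'}(\varpi^b\oo)$ fixes $u$. From $x_{-\beta'}(t)x_\gamma(z)=x_\gamma(z)x_\beta(\pm tz)x_{-\beta'}(t)$ we get
\begin{equation}\label{E:exchange}
e_Y\,x_\gamma(z)u=x_\gamma(z)\,e_{x_\beta(z\varpi^b\oo)}\,u .
\end{equation}
This vanishes for large $z$, since $U_\beta\cap N_j$ acts on $u$ by a nontrivial character. So $u'=e_Ye_{M_j}\epsilon_kv$ is independent of $k$ for large $k$. Taking $M_j$ and $Y$ inside $K$ proves the first claim of (i). The second holds because $v$ has image $0$ exactly when $\epsilon_kv=0$ for large $k$.

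By \eqref{E:exchange}, the image of $u'$ in $V_{N,\psi^{-1}}$ is a positive multiple of that of $v$. In (ii) we therefore have $u'\ne0$. If $K'$ fixes $u'$, then $f=e_{K'}*e_Y*e_{M_j}$ lies in $\cH$, and $u'=f\,p_K(v)$ whenever $f*e_K=f$.
\end{proof}

Applied to $V=\cH$ under left translation, the lemma gives $p_K(f)=\lim e_K*\epsilon_k*f\in\cH$. The element $p_K(e_K)\in\cH$ acts on every smooth module as $p_K\circ e_K$.

\section{\bf Exceptional Dual Pairs}\label{S:pairs}

\subsection{\bf The minimal representation.}
In the three cases $H={\rm Aut}(J)$, where $J$ is the Jordan algebra $D^+$, $M_3(F)^+$ or $H_3(M_2(F))$. The Lie algebra of the ambient group $\cG$ is
\[ \g_J=\g\oplus\h\oplus\p,\qquad \p=V_7\otimes J_0, \]
where $J_0$ is the trace zero part of $J$. The maximal torus of $G$ grades $\g_J$. The long root spaces are lines and the short root spaces are copies of $J$. Let $\cO\subset\g_J$ be the closure of the minimal nilpotent orbit. It meets a short root space in the elements of rank at most one.

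Let $\cP\supset P\times H$ be the Heisenberg parabolic of $\cG$, with unipotent radical $\cN$, and let $\nu$ be the character by which $\cP$ acts on $Z$. It is $\det$ on $M$ and trivial on $H$. Put $r=2,2,3$ in the three cases. We use the following facts from \cite{GS05} and \cite[\S\S6--7]{MS}.
\begin{itemize}
\item $\Pi$ is unitarizable and isomorphic to its complex conjugate. So it has an invariant nondegenerate bilinear form $\langle\,,\rangle$.
\item Its local character expansion involves only orbits contained in $\cO$.
\item $\Pi$ embeds in $\Ind_{\cP}^{\cG}|\nu|^r$. This also fixes the action of $\Z/2\Z$ in the second case.
\item Let $\Omega$ be the minimal nontrivial $\cP$-orbit of characters of $\cN$. There is an exact sequence
\begin{equation}\label{E:PiZ}
0\to C_c^\infty(\Omega)\to\Pi_Z\to\Pi_{\cN}\to0,
\end{equation}
in which $\cN$ acts on $C_c^\infty(\Omega)$ through these characters, and the Levi factor acts geometrically with a twist by $|\nu|^r$.
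\end{itemize}
We write $\Pi_D$ for $\Pi$ when $J=D^+$. By \cite{Sa}, the lift of the trivial representation of $PD^\times$ is an irreducible discrete series representation, and all other lifts are supercuspidal. Thus $\Pi_D$ is a direct sum of discrete series representations of $G$.

\subsection{\bf The see-saw.}
Let $\psi$ be nondegenerate, with cubic algebra $E$. An embedding $E\subset J$ exists unless $J=D^+$ and $E$ is not a field. Let $H_E\subset H$ be its pointwise stabilizer, a reductive group. It commutes with a copy of $G_E={\rm Spin}_8^E$, which contains $G$ and has $E$ as its short root spaces. Put $R_J(E)=\Pi_{H_E}$.

The points of $\Omega$ that restrict to $\psi$ form one $H$-orbit with stabilizer $H_E$. So $\Pi_{N,\psi}\cong C_c^\infty(H_E\backslash H)$; see \cite{GrS, Sa, GS04}. Consequently
\begin{equation}\label{E:periods}
\Hom_N(\Theta(\tau),\psi^{\pm1})\cong\Hom_{H_E}(\tau^\vee,\C),\qquad
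\Hom_{H_E}(\Theta(\pi),\C)\cong\Hom_G(R_J(E),\pi).
\end{equation}
If $E$ does not embed in $J$, then $\Pi_{N,\psi}=0$. In that case we read $R_J(E)$ and all $H_E$-periods as $0$.

Let $P_E=\cP\cap G_E$ and $I_E(s)=\Ind_{P_E}^{G_E}|\nu|^s$. The unitary axis is ${\rm Re}(s)=5/2$. We quote the following local Siegel--Weil theorem from \cite{GS22}.

\begin{thm}\label{T:SW}
For $J=D^+$ or $M_3(F)^+$, the $G_E$-module $R_J(E)$ is irreducible whenever $E\subset J$. For $J=H_3(M_2(F))$ it has length two, with distinct constituents, and there is an exact sequence
\begin{equation}\label{E:SW}
0\to R_J(E)\to I_E(3)\to R_D(E)\to0 .
\end{equation}
Moreover, $I_E(3)$ has a unique irreducible submodule.
\end{thm}

Restriction of functions from $\cG$ to $G_E$ gives a nonzero map $R_J(E)\to I_E(r)$. By the theorem, every such map is injective, and in the third case it is unique up to a scalar. We use it to regard $R_J(E)$ as a submodule of $I_E(r)$.

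\section{\bf Finiteness of Theta Lifts}\label{S:finite}

In this section $(G',G'')$ is either $(G,H)$ or $(H,G)$, with Lie algebras $\g'$ and $\g''$.

\subsection{\bf The null cone.}

\begin{lemma}\label{L:null}
If $\xi\in\cO$ is orthogonal to $\g'$, then $0$ lies in the Zariski closure of $G''\xi$.
\end{lemma}

\begin{proof}
We may work over $\C$. Normalize the invariant form so that $[\xi,[\xi,y]]=-2(\xi,y)\xi$ for $\xi\in\cO$ and all $y$. Then $([y,\xi],[y,\xi])=2(\xi,y)^2$. Sum this over an orthonormal basis of $\g$. The Casimir element of $\g$ acts on $\g$, $\h$, $\p$ by $8$, $0$, $4$, so
\[ 2(\xi_\g,\xi_\g)=-8(\xi_\g,\xi_\g)-4(\xi_\p,\xi_\p). \]
Since $(\xi,\xi)=0$, the form $q(\xi,\xi')=3(\xi_\g,\xi'_\g)-2(\xi_\h,\xi'_\h)$ satisfies $q(\xi,\xi)=0$ on $\cO$.

Suppose the lemma fails for $\xi$. Choose a conjugate-linear anti-involution $*$ of $\g_J$ that preserves $\g$ and $\h$ and makes $(y,y^*)$ positive definite. Replace $\xi$ by a shortest vector in the closure of $G''\xi$, scaled to length $1$. Then $\xi\perp\g'$ and $h=[\xi,\xi^*]\perp\g''$, and $(\xi,h,\xi^*)$ is an $\mathfrak{sl}_2$-triple. The nilpotent elements of this $\mathfrak{sl}_2$ lie in $\cO$, so $q$ restricts to a multiple of its Killing form. Thus $q(h,h)=2q(\xi,\xi^*)$. One side is $\ge0$ and the other is $\le0$, so both vanish, and $\xi,h\in\p$. As $h\perp\h$, the $H$-orbit of $\xi$ is closed \cite{KN}.

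View $\xi$ as a linear map $\phi:V_7\to J_0\subset M_n(\C)$, with $n=3$ or $6$. The extreme component of $\xi$ for a short coroot is a limit of rescaled conjugates of $\xi$, so it lies in $\cO$. It is $\phi(v)$ for an extreme weight vector $v$. Hence $\phi(v)$ has rank at most one and trace zero, and $\phi(v)^2=0$. Conjugating by $G$ gives this for all isotropic $v$. Therefore $\phi(v)^2=(v,v)y$ for a fixed matrix $y$, which commutes with all $\phi(v)$.

An eigenspace of $y$ with nonzero eigenvalue would be a module for the Clifford algebra of $V_7$, and so would have dimension at least $8$. Thus $y$ is nilpotent. On each $\ker y^{i+1}/\ker y^i$ the $\phi(v)$ anticommute and have square zero, so all products of the $\phi(v)$ are nilpotent. The traces of these products generate the invariants of $H^\circ$ on $\p$ \cite{Pr}. Hence $0$ lies in the closure of $H\xi$, a contradiction.
\end{proof}

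\subsection{\bf Lowering the level.}

\begin{prop}\label{P:fg}
For every compact open subgroup $K\subset G'$, the $G''$-module $\Pi^K$ is finitely generated.
\end{prop}

\begin{proof}
Choose a small lattice $\cL\subset\g_J$, the sum of its intersections with $\g$, $\h$ and $\p$, such that the $\cK_n=\exp(\varpi^n\cL)$ are normal subgroups of $\cK_0$. Let $\cL^*$ be its dual for $\psi_0((\,,))$. Shrinking $K$, we may assume that $K\subset\cK_0$.

By Lemma \ref{L:null} and Kempf's rationality theorem \cite{Ke}, each point of $\cO(F)\cap\g'^\perp\cap\cL^*$ is moved into $\varpi\cL^*$ by an element of $G''$. By compactness, there are a finite set $S\subset G''$ and an integer $c\ge 1$ with the following property. If $\xi\in\cL^*$ lies in both $\cO(F)+\varpi^c\cL^*$ and $\g'^\perp+\varpi^c\cL^*$, then $h\xi\in\varpi\cL^*$ for some $h\in S$. Enlarge $c$ so that $h^{-1}\cK_{n-1}h\subset\cK_{n-c}$ for all $h\in S$ and $n\ge c$.

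Let $n$ be large and let $v\in\Pi^K$ be fixed by $\cK_n$. Decompose $v=\sum v_\xi$ under the abelian group $\cK_{n-c}/\cK_n$, whose characters are
\[ \exp y\mapsto\psi_0(\varpi^{-n}(\xi,y)),\qquad \xi\in\cL^*/\varpi^c\cL^*. \]
Suppose $v_\xi\ne0$. Then $\xi\in\g'^\perp+\varpi^c\cL^*$, because $K$ fixes $v$. By the local character expansion, the multiplicity of this character in $\Pi$ is a linear combination of the measures of $\varpi^{-n}(\xi+\varpi^c\cL^*)$ on orbits in $\cO(F)$. So $\xi\in\cO(F)+\varpi^c\cL^*$ as well.

Pick $h_\xi\in S$ with $h_\xi\xi\in\varpi\cL^*$. Then $h_\xi v_\xi$ is fixed by $\cK_{n-1}$, and so is $e_Kh_\xi v_\xi$. Since $G''$ commutes with $K$,
\[ v=e_Kv=\sum h_\xi^{-1}\,(e_Kh_\xi v_\xi). \]
By induction, $\Pi^K$ is generated by its $\cK_{n_0}$-fixed vectors for some $n_0$. These form a finite-dimensional space.
\end{proof}

\begin{cor}\label{C:finite}
All $\Theta(\pi)$ and $\Theta(\tau)$ have finite length.
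\end{cor}

\begin{proof}
Let $\pi\in\Irr(G')$ and choose $K$ with $\pi^K\ne0$. Then $\Theta(\pi)$ is a quotient of $\Pi^K$, so it is finitely generated. For $K''\subset G''$ compact open, $\Theta(\pi)^{K''}=(\Pi^{K''}\otimes\pi^\vee)_{G'}$ is finite-dimensional, since $\Pi^{K''}$ is finitely generated over $G'$. Finitely generated admissible representations have finite length \cite{BZ76}.
\end{proof}

\section{\bf The Degenerate Principal Series of ${\rm Spin}_8$}\label{S:seesaw}

\subsection{\bf A Kirillov model.}
Let $x$ generate $E$ over $F$. Let $m\in G_E$ be the element of the root group of $-\alpha$ with parameter $x$; it commutes with $U_\beta$. Put $\eta=w_\beta m$, where $w_\beta\in G$ represents the reflection in $\beta$. For $n\in\cN$, let $t(n)$ be the $\beta$-coordinate of $mnm^{-1}$. The character $\Psi=\psi_0\circ t$ lies in $\Omega$. Its restriction $\psi$ to $N$ corresponds to the characteristic polynomial of $\pm x$. Up to $M$-conjugacy, every nondegenerate character arises in this way, and from now on we use only these. (If $E$ does not embed in $J$, we define $t$ inside $G_E$.)

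Let $s>1$, and let $f$ lie in $I_E(s)$ or in $\Ind_{\cP}^{\cG}|\nu|^s$. Put
\[ \ell(f)=\int_Ff(\eta x_\beta(u))\,\psi_0(-u)\,du,\qquad W_f(g)=\ell(gf)\quad(g\in G). \]
The integral converges, since $f(\eta x_\beta(u))=|u|^{-s}f(m)$ for large $u$. The element $w_\beta$ conjugates all root groups of $\cN$ other than $U_\beta$ to positive root groups. So $\ell$ is $(\cN,\Psi)$-equivariant, and $W_f\in\Ind_N^G\psi$. Since $\nu(\eta a(z)\eta^{-1})=z$,
\begin{equation}\label{E:fourier}
W_f(a(z)g)=|z|^{s+1}\int_Ff(\eta x_\beta(u)g)\,\psi_0(-zu)\,du .
\end{equation}

The space $P_E\backslash G_E$ is the variety of conjugates of the line ${\rm Lie}(Z)$, and $\nu$ is the action on that line. The $G$-orbits on it are as follows \cite{GuS, Se}:
\begin{itemize}
\item the open orbit, through $\eta$, with stabilizer $A\cdot\ker(t|_N)$;
\item one orbit for each homomorphism $E\to F$, with stabilizer $LU_1$, where $L$ acts on the line by $\det$;
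\item the closed orbit, with stabilizer $P$.
\end{itemize}

\begin{prop}\label{P:mackey}
(i) $I_E(s)$ has a $G$-submodule $I_0\cong\ind_N^G\psi$. The quotient has a finite filtration with pieces of the form
\[ I_P(\sigma)\ \text{ with $A$ acting on $\sigma$ by $|z|^{s-2}$},\qquad I_Q(|\det|^{s-3/2}),\qquad I_P(|\det|^{s-3/2}). \]
This also holds over $\Lambda=\C[T,T^{-1}]$, with the universal unramified character in place of $\ab^s$.

\noindent (ii) For $s>1$, the map $f\mapsto W_f$ is injective and carries $I_0$ onto $\ind_N^G\psi$.
\end{prop}

\begin{proof}
For the open orbit, first induce to $AN$. This gives $C_c^\infty(F)$. After Fourier transform, it has the submodule $C_c^\infty(F^\times)=\ind_N^{AN}\psi$ and the quotient $|z|^{s+1}$. Inducing to $G$ gives $I_0$ and a piece of the first kind, because $\delta_P^{1/2}(a(z))=|z|^3$.

For an orbit of the second type, first induce to $Q$. This gives $|\det|^s\otimes C_c^\infty(U/U_1)$. After Fourier transform, it has the quotient $|\det|^{s+1}$, which yields $I_Q(|\det|^{s-3/2})$. The kernel is compactly induced from a character of $AU_\beta U\subset P$ that equals $|z|^{s+1}$ on $A$. It yields a piece of the first kind. The closed orbit yields $I_P(|\det|^{s-3/2})$. The same computation works over $\Lambda$.

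If $W_f=0$, then \eqref{E:fourier} and Fourier inversion show that $f$ vanishes on the open orbit, so $f=0$. The assertion about $I_0$ also follows from \eqref{E:fourier}.
\end{proof}

In particular $\ell$ is nonzero on $\Pi$, so it is a multiple of evaluation at $\Psi\in\Omega$. The isomorphism $\Pi_{N,\psi}\cong C_c^\infty(H_E\backslash H)$ is therefore given by $\varphi\mapsto(h\mapsto\ell(h\varphi))$.

\subsection{\bf Boundary representations.}
Call $\pi\in\Irr(G)$ a \emph{boundary representation} if it is a quotient of $I_Q(|\det|^{3/2})$, of $I_P(|\det|^{3/2})$, or of some $I_P(\sigma)$ with $A$ acting on $\sigma$ by $|z|$. The trivial representation is one. Every irreducible quotient of $I_E(3)/I_0$ is a boundary representation.

\begin{lemma}\label{L:boundary}
A boundary representation is of one of the following types:
\begin{itemize}
\item[(a)] the Langlands quotient of $I_P(\sigma_0|\det|^s)$, with $\sigma_0$ a unitary discrete series representation and $s>0$;
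\item[(b)] the Langlands quotient of $I_B(\chi_1,\chi_2)$, with $|\chi_i|=\ab^{s_i}$, $s_1\ge s_2\ge0$ and $s_1>0$;
\item[(c)] $\pi_0=I_Q(\st\,|\det|^{3/2})$, which is irreducible by \cite{Mu}.
\end{itemize}
In particular, it is not tempered.
\end{lemma}

\begin{proof}
The two degenerate principal series are quotients of $I_B(\ab,\ab)$ and $I_B(\ab^2,\ab)$, so they give type (b). Let $\pi$ be a quotient of $I_P(\sigma)$. By second adjointness, we may take $\sigma$ irreducible. If it is essentially square-integrable, we get type (a). Otherwise $\sigma$ is a quotient of $\chi_1\times\chi_2$ with $\chi_1\chi_2=\ab$ and $s_1\ge s_2$. If $s_2\ge0$, we get type (b).

If $s_2<0$ and $\chi_2\ne\ab^{-1}$, then $I_B(\chi_1,\chi_2)\cong I_B(\ab,\chi_2^{-1})$. So $\pi$ is a quotient of $I_P(\sigma')$ for a constituent $\sigma'$ of $\ab\times\chi_2^{-1}$. Both exponents are now positive, and we get type (a) or (b). If $\chi_2=\ab^{-1}$, then $\pi$ is a quotient of $I_Q(|\det|^{3/2})$ or of $\pi_0$.
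\end{proof}

\section{\bf Dichotomy}\label{S:dich}

In this section we prove Theorem \ref{T:dich}. We write $R(E)$ for $R_J(E)$ with $J=H_3(M_2(F))$.

\subsection{\bf At least one lift.}
By \eqref{E:SW}, it suffices to show that $\pi$ is a quotient of some $I_E(3)$. For trivial $\pi$, use the closed orbit. Otherwise, choose $\psi$ with $(\pi^\vee)_{N,\psi^{-1}}\ne0$. Let $\mathbf I_0\subset\mathbf I$ be the modules over $\Lambda$ in Proposition \ref{P:mackey}, and write $H_i(V)=H_i(G,V\otimes\pi^\vee)$ for smooth homology.

We have $H_i(I_P(\sigma))=H_i(M,\sigma\otimes r_P(\pi^\vee))$. The central element $a(\varpi)$ acts trivially on this space. It acts on $\sigma$ by a nonconstant monomial in $T$, and it satisfies a polynomial equation on $r_P(\pi^\vee)$. So $H_i(I_P(\sigma))$ is killed by a nonzero element of $\Lambda$. The same argument applies to the other pieces, and hence to $H_i(\mathbf I/\mathbf I_0)$.

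On the other hand, $H_0(\mathbf I_0)=\Lambda\otimes(\pi^\vee)_{N,\psi^{-1}}$ is free and nonzero. It therefore injects into $H_0(\mathbf I)$, with cokernel killed by some nonzero $d\in\Lambda$. Multiplication by $d$ maps $H_0(\mathbf I)$ onto a nonzero submodule of $H_0(\mathbf I_0)$, which is free since $\Lambda$ is principal. So every fiber of $H_0(\mathbf I)$ is nonzero. The fiber at $s=3$ is $(I_E(3)\otimes\pi^\vee)_G$, whose dual is $\Hom_G(I_E(3),\pi)$.

\subsection{\bf At most one lift.}\label{SS:excl}
Suppose that $\pi$ is a quotient of $\Theta(\tau)$, with $\tau\in\Irr(PD^\times)$. Then $\pi$ is a discrete series representation, so it is not a boundary representation. By complex conjugation, $\pi^\vee$ is a quotient of $\Theta(\tau^\vee)$. For every $E$, Proposition \ref{P:mackey} and \eqref{E:periods} give
\begin{align*}
\dim\Hom_G(I_E(3),\pi)&\le\dim\Hom_N(\pi^\vee,\psi^{-1})\\
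&\le\dim\Hom_{H_E}(\tau,\C)\le\dim\Hom_G(R_D(E),\pi).
\end{align*}
The third number is finite. Hence every map $I_E(3)\to\pi$ factors through $R_D(E)$, and $\Hom_G(R(E),\pi)$ injects into $\Ext^1_G(R_D(E),\pi)$. This group vanishes. Indeed, $R_D(E)$ is a sum of discrete series representations, and an extension of two such is square-integrable by Casselman's criterion, hence split. So $\Hom_G(R(E),\pi)=0$ for all $E$.

Every irreducible representation of $\PGSp_6$ is self-dual. To see this, realize a regular semisimple $g\in\GSp_6$ as multiplication by an element of an \'etale algebra with involution, with symplectic form ${\rm tr}(cu\bar v)$. The involution is a similitude that conjugates $g$ to a multiple of $g^{-1}$. So characters are invariant under inversion.

If $\pi$ lifted to $\PGSp_6$, then $\Theta(\pi)$ would have an irreducible quotient $\tau'$, by Corollary \ref{C:finite}. By Lemma \ref{L:coeff} and the first identity of \eqref{E:periods}, $\tau'\cong\tau'^\vee$ would have a nonzero $H_E$-period for some $E$. The second identity would then give $\Hom_G(R(E),\pi)\ne0$. This contradiction proves Theorem \ref{T:dich}.

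\section{\bf The Doubling Argument}\label{S:doubling}

Let $X=(\Pi\otimes\Pi)_H$ and $m(\pi,\tau)=\dim\Hom_{G\times H}(\Pi,\pi\boxtimes\tau)$. Since $\Pi\otimes\Pi$ surjects onto $(\pi\otimes\theta(\pi))\otimes(\pi'\otimes\theta(\pi'))$,
\begin{equation}\label{E:basic}
\sum_\tau m(\pi,\tau)\,m(\pi',\tau^\vee)\le\dim\Hom_{G\times G}(X,\pi\boxtimes\pi').
\end{equation}
Define
\[ \mu:X\to C^\infty(G),\qquad \mu(\varphi\otimes\varphi')(g)=\langle g\varphi,\varphi'\rangle. \]
The first copy of $G$ acts on $C^\infty(G)$ by right translation and the second by left translation. On $X$, the operators $\epsilon_k$, $p_K$ and the coinvariants for $N$ always refer to the second copy.

\subsection{\bf Fourier coefficients of matrix coefficients.}

\begin{prop}\label{P:key}
There is a $G$-isomorphism $X_{N,\psi^{-1}}\cong R_J(E)$, written $y\mapsto\bar y$, such that
\[ \lim_{k\to\infty}(\epsilon_k*\mu(y))(g)=W_{\bar y}(g)\qquad(y\in X,\ g\in G). \]
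\end{prop}

\begin{proof}
Consider the $H$-invariant pairing
\[ b(\varphi,\varphi')=\lim_k\int_{N_k}\psi(n)\langle\varphi,n\varphi'\rangle\,dn . \]
It equals $\langle\varphi,p_K(\varphi')\rangle$ if $K$ fixes $\varphi$. So it exists, and it factors through $\Pi_{N,\psi}\otimes\Pi_{N,\psi^{-1}}$. If $E$ does not embed in $J$, everything is zero. Otherwise $b\ne0$, by Lemma \ref{L:stable}(ii).

Each element of $\cN$ normalizes $N_k$ for large $k$, preserving $\psi$ and the measure. So $b$ is $\cN$-invariant. Regard $b$ as a distribution on the product of two $H$-orbits in $\Omega$. It is then supported on the pairs of mutually inverse characters. These form a single orbit $H_E\backslash H$, so for some $\kappa\ne0$
\[ b(\varphi,\varphi')=\kappa\int_{H_E\backslash H}\ell(h\varphi)\,\ell'(h\varphi')\,dh, \]
where $\ell'$ is defined like $\ell$ with $\psi_0^{-1}$ in place of $\psi_0$. By Frobenius reciprocity,
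\[ \varphi\otimes\varphi'\mapsto\kappa\int_{H_E\backslash H}\ell'(h\varphi')\,[h\varphi]\,dh \]
is an isomorphism from $X_{N,\psi^{-1}}=(\Pi\otimes C_c^\infty(H_E\backslash H))_H$ onto $\Pi_{H_E}$. For $y=\varphi\otimes\varphi'$, both sides of the asserted identity equal $b(g\varphi,\varphi')$.
\end{proof}

\begin{cor}\label{C:kernel}
If $\pi'$ is nontrivial, every $G\times G$-map $B:X\to\pi\boxtimes\pi'$ factors through $\mu(X)$.
\end{cor}

\begin{proof}
By Propositions \ref{P:key} and \ref{P:mackey}(ii), $\ker\mu$ has zero image in $X_{N,\psi^{-1}}$ for all $\psi$. By Lemma \ref{L:coeff}, it cannot surject onto $\pi\boxtimes\pi'$.
\end{proof}

\subsection{\bf The doubling inequality.}

\begin{thm}\label{T:doubling}
Let $\pi,\pi'\in\Irr(G)$, with $\pi'$ nontrivial. Then
\[ \dim\Hom_{G\times G}(X,\pi\boxtimes\pi')\le\dim\Hom_G(\pi^\vee,\pi') \]
in each of the following cases:

\noindent (i) $\pi'$ is supercuspidal, or $J=D^+$;

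\noindent (ii) $J=H_3(M_2(F))$, and $\pi$ is not a boundary representation and does not lift to $PD^\times$.
\end{thm}

\begin{proof}
By Corollary \ref{C:kernel}, we may replace $X$ by $\mu(X)$. In case (i), the $\pi'$-isotypic part of $\mu(X)$ under left translation is a direct summand, and every $B$ factors through it. It consists of matrix coefficients, so it is $0$ or $\pi'^\vee\boxtimes\pi'$.

For (ii), consider the two-sided ideals
\[ \mathfrak a=\mu(X)\cap\cH,\qquad \mathfrak b={\rm Ann}_{\cH}(\Pi_D). \]
Since $\Pi_D$ is self-dual, $\mathfrak b$ is stable under $f\mapsto f^\vee$, where $f^\vee(g)=f(g^{-1})$. By Proposition \ref{P:fg}, each $\Pi_D^K$ is finite-dimensional. So an irreducible representation killed by $\mathfrak b$ occurs in $\Pi_D$. Thus $\mathfrak b$ kills neither $\pi$ nor $\pi^\vee$.

\vskip 5pt
\noindent\emph{Step 1: for every $\psi$, the module $R=R_J(E)$ contains $\mathfrak bI_0$, and $\pi$ is not a quotient of $R/\mathfrak bI_0$.}
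The inclusion follows from \eqref{E:SW}. The module $I_E(3)/(R+I_0)$ is a common quotient of $R_D(E)$ and $I_E(3)/I_0$, so it is zero by Lemma \ref{L:boundary}. Hence $R/(R\cap I_0)\cong I_E(3)/I_0$, and this has no quotient $\pi$. Neither has $(R\cap I_0)/\mathfrak bI_0$, which is killed by $\mathfrak b$.

\vskip 5pt
\noindent\emph{Step 2: a nonzero $B$ is nonzero on $\mathfrak a$.}
Suppose that $\bar y\in I_0$. Then $W_{\bar y}\in\ind_N^G\psi$, so $W_{\bar y}=\lim\epsilon_k*f$ for some $f\in\cH$. Proposition \ref{P:key} and Lemma \ref{L:stable}(i) give
\begin{equation}\label{E:compact}
\mu(p_Ky)=e_K*W_{\bar y}=p_K(f)\in\cH .
\end{equation}
Thus $\mu(p_Ky)\in\mathfrak a$. By Lemmas \ref{L:coeff} and \ref{L:stable}(ii), we can choose $\psi$ and $K$ so that $p_K\ne0$ on $\pi'$. Then
\[ \bar y\mapsto B(p_Ky)=(1\otimes p_K)B(y) \]
is a well-defined nonzero $G$-map $R\to\pi\otimes\pi'^K$. By Step 1 it is nonzero on $\mathfrak bI_0$. So $B$ is nonzero on $\mathfrak a$.

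\vskip 5pt
\noindent\emph{Step 3: $\mathfrak a$ does not kill $\pi^\vee$.}
Let $\psi$ and $K$ be arbitrary, and let $f\in\mathfrak b$. Then $\lim\epsilon_k*f$ corresponds to an element of $\mathfrak bI_0\subset R$, so $p_K(f)\in\mathfrak a$ by \eqref{E:compact}. Replacing $f$ by $e_K*f$ shows that $\mathfrak a\supset p_K(e_K)*\mathfrak b$. Now $\mathfrak b\pi^\vee=\pi^\vee$. As $\pi^\vee$ is nontrivial, $p_K(e_K)$ is nonzero on it for suitable $\psi$ and $K$.

\vskip 5pt
\noindent\emph{Step 4.}
For $f_1,f_2\in\mathfrak a$, compute $B(f_1*f_2)$ in two ways:
\[ (1\otimes\pi'(f_1))\,B(f_2)=(\pi(f_2^\vee)\otimes1)\,B(f_1). \]
By Step 3, no nonzero vector of $\pi$ is killed by all the $f_2^\vee$. So $\pi'(f_1)=0$ implies $B(f_1)=0$. Hence $B|_{\mathfrak a}$ factors through $\pi'(\mathfrak a)$, which is $0$ or $\pi'^\vee\boxtimes\pi'$. By Step 2, $B$ is determined by $B|_{\mathfrak a}$. The inequality follows.
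\end{proof}

\begin{cor}\label{C:cusp}
The inequality \eqref{E:howe} holds if $\pi_2$ is supercuspidal or $J=D^+$.
\end{cor}

\begin{proof}
Assume that $\pi_2$ lifts. Then $\pi_2$ is nontrivial, and $\pi_2\boxtimes\Theta(\pi_2)$ is a direct summand of $\Pi$. So $\pi_2$ and each quotient $\tau$ of $\Theta(\pi_2)$ are unitarizable. Complex conjugation gives $m(\pi_2,\tau)=m(\pi_2^\vee,\tau^\vee)$. Apply \eqref{E:basic} and Theorem \ref{T:doubling}(i) to the pair $(\pi_1,\pi_2^\vee)$.
\end{proof}

\section{\bf The Pair $G_2\times PD^\times$}

Corollaries \ref{C:finite} and \ref{C:cusp} give Howe duality for this pair. The trivial representation of $G$ does not occur in $\Pi_D$. So, by Lemma \ref{L:coeff} and \eqref{E:periods}, $\tau$ lifts exactly when it has a nonzero vector fixed by some maximal torus $H_E=E^\times/F^\times$. For $p\ne3$, every $\tau$ has such a vector \cite[Thm.~2.4]{LT}. This proves Theorem \ref{T:howe} for $PD^\times$.

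\section{\bf The Pair $G_2\times(\PGL_3\rtimes\Z/2\Z)$}

Let $\tau\in\Irr(\PGL_3)$, with L-parameter $\phi_\tau$. The representation $\Ind_{\PGL_3}^H\tau$ is irreducible if $\tau\ncong\tau^\vee$, and is the sum of the two extensions of $\tau$ otherwise. Its lift is the lift $\Theta(\tau)$ from $\PGL_3$. Call $\tau$ \emph{special} if it is self-dual and $\phi_\tau$ has no trivial summand. We quote the following from \cite{GS04}.
\begin{itemize}
\item If $\tau$ is supercuspidal, then $\Theta(\tau)$ is nonzero and supercuspidal.
\item Otherwise, $\theta(\tau)$ is irreducible if $\tau$ is not special, and is a sum of two inequivalent irreducible representations if $\tau$ is special. For the Steinberg representation, one of the two is supercuspidal.
\item A non-supercuspidal summand of $\theta(\tau)$ has L-parameter $\phi_\tau$, composed with $\SL_3(\C)\subset G_2(\C)$.
\end{itemize}
In the last case the summand determines $\phi_\tau\oplus\phi_\tau^\vee$. Since $\det\phi_\tau=1$, it determines $\tau$ up to duality.

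\begin{lemma}\label{L:both}
If $\tau$ is special and is not the Steinberg representation, then both extensions of $\tau$ lift.
\end{lemma}

\begin{proof}
Such a $\tau$ is supercuspidal, or is induced from unitary supercuspidal representations none of which is the trivial character of $F^\times$. Embed $\GL_2$ in $\PGL_3$ by $g\mapsto{\rm diag}(g,1)$. By \cite{BZ77}, $\tau|_{\GL_2}$ contains the Gelfand--Graev representation, and each irreducible subquotient of the quotient is supercuspidal or has in its cuspidal support some $\chi\ab^{1/2}$ with $\chi\ne1$ unitary.

Let $C=C^\infty(\mathbb P^1(F))$, whose cuspidal support is $\{\ab^{1/2},\ab^{-1/2}\}$. The quotient above then has no Ext groups with $C$. So $\Hom_{\GL_2}(\tau,C)$ is the line of Whittaker functionals on $C^\vee$. A generator $\rho$ is surjective, because the only proper nonzero submodule of $C$ is the line of constants.

Fix an extension of $\tau$. Let $E=F^3$ be the diagonal subalgebra of $J$. Then $H_E$ is generated by the diagonal torus and the involution $\vartheta:g\mapsto{}^tg^{-1}$. Put $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The element $w\vartheta$ acts on $\GL_2$ by $g\mapsto g/\det g$, so $\rho\circ w\vartheta$ is a nonzero multiple of $\rho$. The two functionals $({\rm ev}_0\pm{\rm ev}_\infty)\circ\rho$ are nonzero and invariant under the torus. Since $w$ exchanges $0$ and $\infty$, they are eigenvectors of $\vartheta$ with opposite eigenvalues. One of them is therefore $H_E$-invariant. This holds for both extensions, and \eqref{E:periods} finishes the proof.
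\end{proof}

By Corollary \ref{C:cusp}, it suffices to prove \eqref{E:howe} when neither $\pi_i$ is supercuspidal. Such a $\pi_i$ occurs in $\theta(\tau)$ for at most one pair $\{\tau,\tau^\vee\}$, and with multiplicity one. So $\theta(\pi_i)$ is irreducible or zero.

It remains to see that, for special $\tau$, the two summands of $\theta(\tau)$ belong to different extensions. This follows from Corollary \ref{C:cusp} for the Steinberg representation, and from Lemma \ref{L:both} otherwise. So \eqref{E:howe} holds.

We have also shown that both extensions of any special $\tau$ lift. If $\tau$ is self-dual and not special, then $\theta(\tau)$ is irreducible, so exactly one extension lifts. Finally, $\Pi$ is a $G$-quotient of the minimal representation of $E_7$ \cite[Thm.~5.3]{MS}. A representation that lifts to $H$ thus lifts to $\PGSp_6$, and by Theorem \ref{T:dich} it is not in ${\rm Im}(\theta_D)$. This proves Theorem \ref{T:howe} for the second pair.

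\vskip 5pt
\noindent{\bf Remark.} For generic $\tau$, one can name an extension that always lifts. By \eqref{E:PiZ}, the coefficient of $\Pi$ along $N$ for a character supported on $U_\beta$ is the space of test functions on the nilpotent $x\in M_3(F)$. On it, $U_\alpha$ acts by $x\mapsto x+ux^2$. Only regular $x$ contribute to the Whittaker coefficient. That coefficient is therefore the Gelfand--Graev representation of $H$ on which the pinned involution acts trivially. So the extension of $\tau$ that is a quotient of this representation lifts.

\section{\bf The Pair $G_2\times\PGSp_6$}\label{S:sp6}

\subsection{\bf A Jacquet module.}
Realize $J_0$ inside $\wedge^2F^6$, twisted by the inverse similitude character. Let $e_1,e_2,e_3$ span a Lagrangian subspace, and put
\[ V_1=\langle e_1\wedge e_2\rangle\subset V_2=\langle e_1\wedge e_2,\,e_1\wedge e_3\rangle . \]
Their stabilizers are parabolic subgroups $P_2$ and $P_{13}$ of $H$, with modulus characters $|\det_{V_1}|^5$ and $|\det_{V_2}|^3$. Let $I_2$ and $I_{13}$ denote normalized induction of representations of $\GL(V_1)$ and $\GL(V_2)$. Then $I_{13}(\chi_1\times\chi_2)$ is a principal series, whose inducing character is $(\chi_1\chi_2,\chi_1,\chi_2)$ on the torus of $\Sp_6$.

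Taking $N$-coinvariants in \eqref{E:PiZ} gives \cite[\S7]{MS}
\[ 0\to|\det|^{3/2}\otimes C_c^\infty(\Omega_0)\to r_P(\Pi)\to|\det|^{-3/2}\otimes\Pi_{\cN}\to0 . \]
Here $\Omega_0$ is the set of linear maps $\xi:F^2\to J_0$ with image $H$-conjugate to $V_1$ or $V_2$, and $((m,h)f)(\xi)=f(h^{-1}\xi m)$. On the last term, $A$ has eigencharacters $|z|$ and $|z|^3$.

\begin{lemma}\label{L:jac}
Let $\pi\subset I_P(\sigma)$, where $\sigma$ is irreducible with central character $\chi\ab$, and $\chi\ne1,\ab^2$. Then there is a map $I_{13}(\sigma^\vee)\to\Theta(\pi)$ whose cokernel is a quotient of $I_2(\chi^{-1}\ab^{-1/2})$. The cokernel is zero unless $\sigma$ is a quotient of $\ab\times\chi$.
\end{lemma}

\begin{proof}
The module $\Theta(\pi)$ is a quotient of $(r_P(\Pi)\otimes\sigma^\vee)_M$. The term $\Pi_{\cN}$ contributes nothing, because of the central character. The maps of rank two give a submodule of $r_P(\Pi)$ induced from $P_{13}$ and the regular representation of $\GL_2$. It contributes $I_{13}(\sigma^\vee)$.

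The maps of rank one give a module induced from $(B\cap M)\times P_2$ and $C_c^\infty(F^\times)$. On this last space the first diagonal entry of $M$ acts trivially, while the second entry and $\GL(V_1)$ act by opposite translations. After normalizing, the largest quotient with central character $\chi\ab$ is $(\ab\times\chi)\boxtimes I_2(\chi^{-1}\ab^{-1/2})$. Finally, $\dim\Hom_M(\ab\times\chi,\sigma)\le1$.
\end{proof}

\subsection{\bf Lifts of boundary representations.}

\begin{prop}\label{P:bdry}
The inequality \eqref{E:howe} holds if $\pi_1$ and $\pi_2$ are boundary representations. Moreover, $\theta(1_G)=1_H$.
\end{prop}

\begin{proof}
Let $\pi$ be of type (a) or (b) in Lemma \ref{L:boundary}. It is the quotient of $I_P(\sigma)$, where $\sigma$ is $\sigma_0|\det|^s$ or the Langlands quotient of $\chi_1\times\chi_2$. Since $-1$ lies in the Weyl group, $\pi\subset I_P(\sigma^\vee)$. The central character of $\sigma^\vee$ has negative exponent, and $\ab$ is not in its cuspidal support. By Lemma \ref{L:jac}, $\Theta(\pi)$ is a quotient of $I_{13}(\sigma)$.

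In type (a), this is a standard module. In type (b), it is a quotient of $I_{13}(\chi_1\times\chi_2)$, whose exponent $(s_1+s_2,s_1,s_2)$ is dominant. That is also a standard module, because the Levi subgroups on the two walls, $\GL_2\times\GL_1$ and $(\GL_2\times\GL_2)/\GL_1$, have irreducible unitary principal series. So $\theta(\pi)$ is zero or the Langlands quotient.

The Langlands datum of this quotient determines $\sigma$ in type (a). In type (b) it determines $(\chi_1\chi_2,\chi_1,\chi_2)$ up to the stabilizer of its exponent, and hence $(\chi_1,\chi_2)$ up to the stabilizer of $(s_1,s_2)$. In both cases it determines $\pi$. For $\pi=1_G$ the exponent is $(3,2,1)$, and the Langlands quotient is $1_H$. It does occur, by Theorem \ref{T:dich}.

\vskip 5pt
It remains to treat $\pi_0$. We write a positive character of the torus of $H$ as a triple of exponents. The principal series with exponent $\pm(2,1,1)$ contains that exponent twice in its Jacquet module. Both copies lie in the subquotient induced from $\GL_1\times\Sp_4$ with the Steinberg representation (for $+$) or the trivial representation (for $-$) on $\Sp_4$. The exponents of that subquotient are the shuffles of $\pm(2,1)$ with $(1)$ or $(-1)$. Hence:
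\begin{itemize}
\item[$(*)$] an irreducible representation with exponent $(2,1,1)$ has no exponent containing $-2$, and one with exponent $(-2,-1,-1)$ has no exponent containing $2$.
\end{itemize}

Being irreducible, $\pi_0$ is isomorphic to $I_Q(\st\,|\det|^{-3/2})$. So it embeds in both $I_P(\ab^{-2}\times\ab)$ and $I_P(\ab\times\ab)$. Let $\tau\cong\tau^\vee$ be an irreducible quotient of $\Theta(\pi_0)$. By Lemma \ref{L:jac} for the first embedding, $\tau$ is a quotient of $I_{13}(\ab^2\times\ab^{-1})$ or of $I_2(\ab^{3/2})$. Dualizing, $\tau$ has exponent $(-1,-2,1)$ or $(-2,-1,-1)$. By $(*)$, it does not have exponent $(2,1,1)$, so it is not a quotient of $I_{13}(\ab^{-1}\times\ab^{-1})$.

Lemma \ref{L:jac} for the second embedding now shows that $\theta(\pi_0)$ is a quotient of $I_2(\ab^{-3/2})$. Dually, it is a semisimple submodule of $I_2(\ab^{3/2})$. Every irreducible submodule of the latter has exponent $(1,2,-1)$. This exponent occurs only once there, since the exponents are the shuffles of $(-1)$ with $(1,2)$, $(1,-2)$, $(-2,1)$ or $(-2,-1)$. So $\theta(\pi_0)$ is irreducible or zero.

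Among the Langlands quotients found above, only that of $I_{13}(\ab\times\ab)$ has the same cuspidal support as $\theta(\pi_0)$. It has exponent $(-2,-1,-1)$, so by $(*)$ it differs from $\theta(\pi_0)$.
\end{proof}

\begin{lemma}\label{L:triv}
$\Theta(1_H)$ has no nontrivial irreducible quotient.
\end{lemma}

\begin{proof}
Restriction of functions from $\cG$ to $G$ gives a map $\Pi_H\to I_P(|\det|^{3/2})$. It is surjective, since $R_J(E)=I_E(3)$ for $E=F^3$. Each nondegenerate coefficient of $\Pi_H$ is $C_c^\infty(H_E\backslash H)_H$, a line. Each one of the target is nonzero, by the open Bruhat cell. So the kernel has no such coefficient (compare \cite[\S2]{BGS}). By Lemma \ref{L:coeff}, a nontrivial irreducible quotient of $\Pi_H$ would be a quotient of $I_P(|\det|^{3/2})$. But the only irreducible quotient of that module is trivial.
\end{proof}

\subsection{\bf Conclusion of the proof.}
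By Proposition \ref{P:bdry} and symmetry, it remains to prove \eqref{E:howe} when $\pi_1$ lifts to $H$ and is not a boundary representation. By Theorem \ref{T:dich}, $\pi_1$ does not lift to $PD^\times$. If $\pi_2$ is trivial, the left side of \eqref{E:howe} is zero, by Proposition \ref{P:bdry} and Lemma \ref{L:triv}.

Let $\pi_2$ be nontrivial. All $\tau\in\Irr(H)$ are self-dual, so \eqref{E:basic} and Theorem \ref{T:doubling}(ii) give
\[ \dim\Hom_H(\theta(\pi_1),\theta(\pi_2))\le\dim\Hom_G(\pi_1^\vee,\pi_2). \]
Taking $\pi_2=\pi_1$ shows that $\pi_1^\vee\cong\pi_1$, so this is \eqref{E:howe}. Part (iii) now follows from Theorem \ref{T:dich}, and the proof of Theorem \ref{T:howe} is complete. \qed

\begin{thebibliography}{GS23}

\bibitem[BGS]{BGS} P. Baki\'c, W. T. Gan and G. Savin, {\em $\SL_3$ dual pairs.} arXiv:2610.30479.

\bibitem[BS]{BS} P. Baki\'c and G. Savin, {\em Howe duality for a quasi-split exceptional dual pair.} arXiv:2112.02760.

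\bibitem[BZ76]{BZ76} I. N. Bernstein and A. V. Zelevinsky, {\em Representations of the group $GL(n,F)$, where $F$ is a non-archimedean local field.} Russian Math. Surveys 31 (1976), no. 3, 1--68.

\bibitem[BZ77]{BZ77} I. N. Bernstein and A. V. Zelevinsky, {\em Induced representations of reductive $p$-adic groups I.} Ann. Sci. \'Ecole Norm. Sup. 10 (1977), 441--472.

\bibitem[CS]{CS} W. Casselman and J. Shalika, {\em The unramified principal series of $p$-adic groups II.} Compositio Math. 41 (1980), 207--231.

\bibitem[GS04]{GS04} W. T. Gan and G. Savin, {\em Endoscopic lifts from $PGL_3$ to $G_2$.} Compositio Math. 140 (2004), 793--808.

\bibitem[GS05]{GS05} W. T. Gan and G. Savin, {\em On minimal representations definitions and properties.} Represent. Theory 9 (2005), 46--93.

\bibitem[GS22]{GS22} W. T. Gan and G. Savin, {\em Twisted composition algebras and Arthur packets for triality ${\rm Spin}_8$.} Pure Appl. Math. Q. 18 (2022); arXiv:2106.06460.

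\bibitem[GS23]{GS23} W. T. Gan and G. Savin, {\em Howe duality and dichotomy for exceptional theta correspondences.} Invent. Math. 232 (2023), 1--78; arXiv:2102.00372.

\bibitem[GT]{GT} W. T. Gan and S. Takeda, {\em A proof of the Howe duality conjecture.} J. Amer. Math. Soc. 29 (2016), 473--493.

\bibitem[GGS]{GGS} R. Gomez, D. Gourevitch and S. Sahi, {\em Generalized and degenerate Whittaker models.} Compositio Math. 153 (2017), 223--256.

\bibitem[GrS]{GrS} B. H. Gross and G. Savin, {\em Motives with Galois group of type $G_2$: an exceptional theta-correspondence.} Compositio Math. 114 (1998), 153--217.

\bibitem[GuS]{GuS} N. Gurevich and A. Segal, {\em The Rankin--Selberg integral with a non-unique model for the standard $L$-function of $G_2$.} J. Inst. Math. Jussieu 14 (2015); arXiv:1207.5296.

\bibitem[JLS]{JLS} D. Jiang, B. Liu and G. Savin, {\em Raising nilpotent orbits in wave-front sets.} Represent. Theory 20 (2016), 419--450.

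\bibitem[Ke]{Ke} G. Kempf, {\em Instability in invariant theory.} Ann. of Math. 108 (1978), 299--316.

\bibitem[KN]{KN} G. Kempf and L. Ness, {\em The length of vectors in representation spaces.} Lecture Notes in Math. 732 (1979), 233--243.

\bibitem[Ku]{Ku} S. Kudla, {\em On the local theta-correspondence.} Invent. Math. 83 (1986), 229--255.

\bibitem[LM]{LM} E. Lapid and Z. Mao, {\em A conjecture on Whittaker--Fourier coefficients of cusp forms.} J. Number Theory 146 (2015), 448--505.

\bibitem[LS08]{LS08} H. Y. Loke and G. Savin, {\em On minimal representations of Chevalley groups of type $D_n$, $E_n$ and $G_2$.} Math. Ann. 340 (2008), 195--208.

\bibitem[LS26]{LS26} H. Y. Loke and G. Savin, {\em A finiteness result for split exceptional dual pairs.} arXiv:2610.38222.

\bibitem[LT]{LT} S. Lonka and R. Tandon, {\em Zero weight space for tori inside a division algebra.} J. Ramanujan Math. Soc. 33 (2018), 435--454.

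\bibitem[MS]{MS} K. Magaard and G. Savin, {\em Exceptional $\Theta$-correspondences I.} Compositio Math. 107 (1997), 89--123.

\bibitem[MW]{MW} C. M\oe glin and J.-L. Waldspurger, {\em Mod\`eles de Whittaker d\'eg\'en\'er\'es pour des groupes $p$-adiques.} Math. Z. 196 (1987), 427--452.

\bibitem[Mu]{Mu} G. Mui\'c, {\em The unitary dual of $p$-adic $G_2$.} Duke Math. J. 90 (1997), 465--493.

\bibitem[Pr]{Pr} C. Procesi, {\em The invariant theory of $n\times n$ matrices.} Adv. Math. 19 (1976), 306--381.

\bibitem[Sa]{Sa} G. Savin, {\em A class of supercuspidal representations of $G_2(k)$.} Canad. Math. Bull. 42 (1999), 393--400.

\bibitem[Se]{Se} A. Segal, {\em A family of new-way integrals for the standard $L$-function of cuspidal representations of the exceptional group of type $G_2$.} Int. Math. Res. Not. (2017); arXiv:1501.05558.

\bibitem[Va]{Va} S. Varma, {\em On a result of Moeglin and Waldspurger in residual characteristic 2.} Math. Z. 277 (2014), 1027--1048.

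\bibitem[Wa]{Wa} J.-L. Waldspurger, {\em D\'emonstration d'une conjecture de dualit\'e de Howe dans le cas $p$-adique, $p\ne2$.} Israel Math. Conf. Proc. 2 (1990), 267--324.

\end{thebibliography}
\end{document}
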